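\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, tikz-cd, hyperref}

\newcommand{\bs}{\backslash}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cx}{\mathbb{C}^\times}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GK}{G_{\mathcal{K}}}
\newcommand{\GO}{G_{\mathcal{O}}}
\newcommand{\NK}{N_{\mathcal{K}}}
\newcommand{\NO}{N_{\mathcal{O}}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\tt arXiv:#1}}

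\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{BFN Springer theory by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a representation of a reductive group $G$. Hilburn, Kamnitzer and Weekes showed that the Coulomb branch algebra of $(G,N)$ acts on the equivariant cohomology of any sheaf on the arc space of $N$ which is equivariant for the partial action of the loop group. In particular, it acts on the homology of BFN Springer fibres.

We give a short proof of this theorem, including its flavoured and quantized form. We regard elements of the algebra and of the module as morphisms in a single derived category, where restriction with supports becomes composition. The module axiom then follows from the naturality of an adjunction unit and the cocycle condition.
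\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coulomb branches and Springer fibres}
Let $N$ be a representation of a complex reductive group $G$, and put $\cO=\C[[z]]$ and $\cK=\C((z))$. Braverman, Finkelberg and Nakajima \cite{BFN} attach to this pair the spaces
\[
\sT=\GK\times_{\GO}\NO,\qquad \sR=\{[g,v]\in\sT : gv\in\NO\},
\]
together with a convolution product on the $\GO$-equivariant Borel--Moore homology of $\sR$. The spectrum of this ring is the Coulomb branch. The map $\sT\to\NK$, $[g,v]\mapsto gv$, plays the role of the Springer resolution. Its fibres
\[
\Sp_c=\{[g]\in\Gr : g^{-1}c\in\NO\},\qquad \Gr=\GK/\GO,
\]
are the \textbf{BFN Springer fibres}. We give them the reduced structure.

The ring has a flavoured, quantized version. Suppose that the action on $N$ extends to an extension $\tG$ of a torus $F$ by $G$, and let $\tG_\cK^\cO\subset\tG_\cK$ be the preimage of $F_\cO$. Let $\Cx$ (strictly, its double cover) act by loop rotation and scale $N$ with weight $1/2$. In order to treat both versions at once, we let $(\bG,\bK)$ denote either of the pairs
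\[
(\GK,\ \GO),\qquad (\tG_\cK^\cO\rtimes\Cx,\ \tG_\cO\rtimes\Cx).
\]
In both cases $\Gr=\bG/\bK$ and $\sT=\bG\times_\bK\NO$. We write $\A=H^\bK_\bullet(\sR)$ for the corresponding \textbf{Coulomb branch algebra}.

\subsection{Modules}
The group $\bG$ does not preserve $\NO\subset\NK$, but its action restricts to a groupoid
\[
\sP=\{(g,v)\in\bG\times\NO : gv\in\NO\}.
\]
A sheaf on $\NO$ is $\sP$-equivariant if its two $!$-pull-backs to $\sP$ are identified by an isomorphism $\beta$ satisfying the unit and cocycle conditions (Definition \ref{def:equivariant}). Our purpose is to give a short proof of the following result of Hilburn, Kamnitzer and Weekes \cite[Theorems 1.3, 4.9 and 4.18]{HKW}.

\begin{Theorem}\label{th:intro}\leavevmode
\begin{enumerate}
\item Let $\sF$ be a $\sP$-equivariant object of the $\bK$-equivariant derived category of $\NO$. Then $H_\bK^{-\bullet}(\NO,\sF)$ is a left $\A$-module, and the action is $H^\bullet_\bK(pt)$-linear in the first variable.
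\item Let $c\in\NK$, and let $L\subset\bG$ be a finite type subgroup fixing $c$. Assume that $\Sp_c$ meets each component of $\Gr$ in a scheme of finite type. Then $H^L_\bullet(\Sp_c)$ is a left $\A$-module.
\end{enumerate}
\end{Theorem}

The action that we construct is the same as theirs.

\subsection{Idea of the proof}
In \cite{HKW}, an element $a\in\A$ acts on a class $m$ by a restriction with supports of $a\boxtimes m$, followed by $\beta$ and a proper push-forward. The identity $(a*b)\cdot m=a\cdot(b\cdot m)$ is proved by adapting the associativity argument of \cite{BFN}. A $4\times4$ diagram of spaces gives rise to a diagram of cohomology groups with eight faces. These faces are checked using two auxiliary cubes and several compatibilities of restriction with supports.

Our starting point is that, modulo $\bK$, the source map $s$ of the groupoid is ind-proper. Indeed, inversion exchanges it with the target map. By adjunction, $a$ is therefore a morphism $s_*\C\to\C$, in the same category in which $m$ is a morphism $\C\to\sF$. We evaluate restriction with supports once, in Lemma \ref{le:supports}, and find that it is the composite $m\circ a$.

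Proper push-forward is a precomposition too. So we never have to compare two restrictions with supports, and we have no need for the space $\sR\times\sR\times\NO$ or the diagrams built on it. Both sides of the module axiom come from a single morphism, by applying $\beta$ either once or twice. The proof uses the definition and evenness of $\A$ and the three standard facts about sheaves listed in section \ref{se:sheaves}. It uses no result of \cite{HKW}.

\subsection{Relation to the literature}
Viewing convolution as composition of morphisms is a classical idea; see Chriss--Ginzburg \cite[\S 8.6]{CG}. The groups $\Hom(f_*\C,\C)$, with their products, pull-backs and push-forwards, are the bivariant groups of Fulton--MacPherson \cite{FM}. The computation in section \ref{se:action} is modelled on the action of Kleisli morphisms \cite{Kl} on an algebra over a monad, here $t_*s^!$, where $t$ is the target map.

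For Coulomb branches, one expects $\A$ to be the endomorphism algebra of the sheaf $\delta$ on $[\NK/\GK]$ defined by $[\NO/\GO]$, and hence to act on $\Hom(\delta,-)$. This picture appears in \cite{BF, DGGH}, is the motivation given in \cite[\S 1.2]{HKW}, and underlies the Plancherel algebra of \cite[\S 8]{BZSV}. Butson \cite{Bu} develops convolution algebras and their modules in a higher-categorical setting of $D$-modules on such stacks. To deduce Theorem \ref{th:intro} from this picture, one would need a sheaf theory on $[\NK/\GK]$ and a comparison with the product of \cite{BFN}. One would also have to descend $\sF$, whose cocycle condition is given only in a triangulated category. We stay on $\NO$, need no descent, and prove the comparison directly.

The method of \cite{HKW} has been extended to parahoric subgroups by Garner--Kivinen \cite{GK} and to $\mathbb Z$-algebras by Gorsky--Kivinen--Oblomkov \cite{GKO}. Botta--Tamagni \cite{BT} construct a related action on the critical cohomology of quasimap spaces. We do not treat these variants.

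\section{The setup}

\subsection{The groupoid}
Let $\sP^{(2)}$ be the space of triples $(g,h,v)\in\bG^2\times\NO$ such that $hv$ and $ghv$ lie in $\NO$. Let $\bK^2$ act on $\sP$, and $\bK^3$ on $\sP^{(2)}$, by
\[
(g,v)\mapsto(k_1gk_2^{-1},k_2v),\qquad (g,h,v)\mapsto(k_1gk_2^{-1},k_2hk_3^{-1},k_3v).
\]
We work with the quotient stacks
\[
X=[\NO/\bK],\qquad Y=[\sP/\bK^2]=[\bK\bs\sR],\qquad Y^{(2)}=[\sP^{(2)}/\bK^3].
\]
Then $Y$ is a groupoid over $X$. Its structure maps $s,t:Y\to X$ and $p,q,\mu:Y^{(2)}\to Y$ are
\begin{gather*}
s(g,v)=v,\qquad t(g,v)=gv,\\
p(g,h,v)=(g,hv),\qquad q(g,h,v)=(h,v),\qquad \mu(g,h,v)=(gh,v).
\end{gather*}
They satisfy $sp=tq$, $sq=s\mu$ and $tp=t\mu$.

Fix a faithful matrix representation of $G$ (of $\tG$, in the flavoured case). Let $\bG_n\subset\bG$ consist of those $g$ for which the entries of $g$ and $g^{-1}$ have poles of order at most $n$, ignoring the factor $\Cx$. Then $\bG_0=\bK$, $\bG_n^{-1}=\bG_n$ and $\bG_k\bG_l\subset\bG_{k+l}$. The projective schemes $\Gr_n=\bG_n/\bK$ exhaust $\Gr$.

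Define $\sT_n$, $\sR_n$ and $Y_n$ by the condition $g\in\bG_n$. Define $Y_{k,l}\subset Y^{(2)}$ by the conditions $g\in\bG_k$ and $h\in\bG_l$. Then $Y_0=X$, the map $\mu$ takes $Y_{k,l}$ to $Y_{k+l}$, and the following square is Cartesian.
\begin{equation}\label{eq:square}
\begin{tikzcd}
Y_{k,l} \ar[r,"p"] \ar[d,"q"'] & Y_k \ar[d,"s"] \\
Y_l \ar[r,"t"] & X
\end{tikzcd}
\end{equation}
By a \textbf{proper} map we will mean one which is representable, proper and finitely presented.

\begin{Lemma}\label{le:proper}
The maps $s,t$ on $Y_n$ and the maps $p,q,\mu$ on $Y_{k,l}$ are proper.
\end{Lemma}

\begin{proof}
The map $t$ is the quotient by $\bK$ of the projection
\[
\sR_n=\{([g],w)\in\Gr_n\times\NO : g^{-1}w\in\NO\}\longrightarrow\NO.
\]
Since $g^{-1}w$ has a pole of bounded order, $\sR_n$ is locally cut out of $\Gr_n\times\NO$ by finitely many equations. So $t$ is proper. The inversion $(g,v)\mapsto(g^{-1},gv)$ preserves $Y_n$ and exchanges $s$ with $t$, so $s$ is proper. By \eqref{eq:square}, so are $p$ and $q$. Finally, $\mu$ is proper because both $t$ and $t\mu=tp$ are.
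\end{proof}

\subsection{Sheaves}\label{se:sheaves}
A sheaf means an object of the (equivariant) derived category with complex coefficients. All functors are derived, and $\Hom$ includes morphisms of every degree. We write $\C$ for the constant sheaf on any space $U$, so that $H(U,\sE)=\Hom(\C,\sE)$.

As in \cite[\S 2(ii)]{BFN} and \cite[\S 4.1]{HKW}, sheaves in infinite type are defined by finite-dimensional approximation; see \cite{BKV} for a general theory. The stack $X$ is the limit of its reductions modulo $z^d$, which have finite type and smooth transition maps. Its sheaf category is the direct limit of theirs under $*$-pull-back. The same applies to any stack proper over $X$, and the choice of approximations is immaterial, since any two systems dominate each other. A proper map $f$ comes from a finite level, and $f^*,f_*,f^!$ commute with the transition functors by smooth base change. Hence the following standard facts \cite[Chapters II and III]{KS}, \cite{BL} pass to the limit. The reader may equally use any larger categories in which they hold, such as those of ind-constructible sheaves.

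For a proper map $f:V\to U$, let $\eta_f:\C\to f_*\C$ be the unit of the adjunction $(f^*,f_*)$. Note that $\eta_{fh}=f_*\eta_h\circ\eta_f$.

\begin{enumerate}
\item[(S1)] \textit{Adjunction.} For $f$ proper, $f^!$ is right adjoint to $f_*$. Thus
\[
H(V,f^!\sE)=\Hom(f_*\C,\sE).
\]
If $h:W\to V$ is also proper, then the push-forward $H(W,(fh)^!\sE)\to H(V,f^!\sE)$ becomes precomposition with $f_*\eta_h$.

\item[(S2)] \textit{Proper base change.} Let $f':V'\to U'$ be the base change of a proper map $f$ along $r:U'\to U$, with projection $r':V'\to V$. Then the canonical map $r^*f_*\to f'_*r'^*$ is an isomorphism, compatible with composition in $f$ and in $r$. In particular, each $a:f_*\C\to\C$ has a pull-back $r^*a:f'_*\C\to\C$.

\item[(S3)] \textit{Products.} Let $B$ be a projective $\bK$-scheme, $Z$ a $\bK$-space, and $\pi:B\times Z\to Z$ the projection. Then $\pi^!\sE=\omega_B\boxtimes\sE$, equivariantly and naturally in $\sE$. The counit $\int_B:\pi_*(\omega_B\boxtimes\sE)\to\sE$ is integration over $B$, and commutes with pull-back in $Z$.
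\end{enumerate}

\subsection{The Coulomb branch algebra}\label{se:algebra}
In \cite[\S 2(ii)]{BFN}, the symbol $\omega_{\sT_n}[-2\dim\NO]$ stands for the $*$-pull-back of $\omega_{\Gr_n}$, and $\omega_{\sR_n}[-2\dim\NO]$ for its $!$-restriction to $\sR_n$. The space $\A$ is the direct limit, under push-forward, of the $\bK$-equivariant cohomology of the latter sheaves. It lives in even degrees \cite[\S 2(iii)]{BFN}, so no signs will arise.

We divide by the two copies of $\bK$ in the opposite order. Let $B=\bK\bs\bG_n$, which is isomorphic to $\Gr_n$ by inversion. Then $s$ factors as a closed embedding followed by a projection:
\[
Y_n\xrightarrow{\ i\ }[\bK\bs\sT_n]=[(B\times\NO)/\bK]\xrightarrow{\ \pi\ }X.
\]
The sheaves $\omega_{\Gr_n}$ and $\omega_B$ have the same pull-back to $\bG_n$, which is written $\omega_{\bG_n}[-2\dim\bK]$. Indeed, for a deep congruence subgroup $\bK'$, the scheme $\bK'\bs\bG_n$ is smooth over both $\Gr_n$ and $B$. The relative dimensions are $\dim\bK/g^{-1}\bK'g$ and $\dim\bK/\bK'$, and these agree because $\det\Ad=\pm1$ on a reductive group. By (S3), the sheaf $\omega_{\sR_n}[-2\dim\NO]$ is therefore $i^!(\omega_B\boxtimes\C)=s^!\C$. Now (S1) gives
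\begin{equation}\label{eq:A}
\A=\varinjlim_n H(Y_n,s^!\C)=\varinjlim_n\Hom(s_*\C_{Y_n},\C_X).
\end{equation}
The unit of $\A$ is the fundamental class of $\sR_0=\NO$. In \eqref{eq:A}, it is the identity morphism, with $n=0$.

The product is built from the following operation. Let $r:Z\to\NO$ be a $\bK$-equivariant map and $\sE$ an equivariant sheaf on $Z$. Let $s_Z:Y_Z\to[Z/\bK]$ be the base change of $s:Y_n\to X$ along $r$. Given $a\in H(Y_n,s^!\C)$ and $m\in H_\bK(Z,\sE)$, regard $a\boxtimes m$ as a class on $\sT_n\times Z$ with supports in $\sR_n\times Z$. Pull it back along
\[
\rho:\bG_n\times Z\to\sT_n\times Z,\qquad (g,y)\mapsto([g,r(y)],y).
\]
The result is a $\bK^2$-equivariant class with coefficients in $\omega_{\bG_n}[-2\dim\bK]\boxtimes\sE$, supported where $g\,r(y)\in\NO$. By (S3), it is an element
\[
a\times m\in H(Y_Z,s_Z^!\sE).
\]
This is the \textbf{restriction with supports} of \cite[\S 3(ii) and Lemma 3.5]{BFN}.

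\begin{Lemma}\label{le:supports}
As a morphism $(s_Z)_*\C\to\sE$, the class $a\times m$ equals $m\circ r^*a$.
\end{Lemma}

\begin{proof}
A class with supports in a closed subspace is a morphism out of the constant sheaf of that subspace. Pulling the class back along $\rho$ means applying $\rho^*$ to this morphism. In particular, $a$ is a morphism $\bar a:i_*\C\to\omega_B\boxtimes\C$, and the corresponding element of \eqref{eq:A} is $\int_B\circ\,\pi_*\bar a$.

On quotient stacks, the two components of $\rho$ are $\id\times r:B\times Z\to B\times\NO$ and $\pi:B\times Z\to Z$, taken modulo $\bK$. Let $j$ be the embedding of $Y_Z$ in $[(B\times Z)/\bK]$. Then $\rho^*(\bar a\boxtimes m)=(\id\times r)^*\bar a\otimes\pi^*m$ is the composite
\[
j_*\C\xrightarrow{\ (\id\times r)^*\bar a\ }\omega_B\boxtimes\C\xrightarrow{\ \id\boxtimes m\ }\omega_B\boxtimes\sE.
\]
Its adjoint is obtained by applying $\pi_*$ and composing with $\int_B$. Since $\int_B$ is natural in $\sE$ and commutes with $r^*$, this adjoint is
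\[
\textstyle m\circ\int_B\circ\,\pi_*(\id\times r)^*\bar a=m\circ r^*\bigl(\int_B\circ\,\pi_*\bar a\bigr)=m\circ r^*a.\qedhere
\]
\end{proof}

Now let $a,b\in\A$ be represented on $Y_k$ and $Y_l$. Take $Z=\sR_l$, $r[h,v]=hv$ and $\sE=s^!\C$. On quotient stacks we have $r=t$ and $s_Z=q$, by \eqref{eq:square}. So $a\times b$ lies in $H(Y_{k,l},q^!s^!\C)=H(Y_{k,l},\mu^!s^!\C)$, the renormalized Borel--Moore homology of $Y_{k,l}$. By definition \cite[\S 3(iii)]{BFN}, the product $a*b$ is its push-forward along $\mu$. Lemma \ref{le:supports} and (S1) turn this definition into the formula
\begin{equation}\label{eq:product}
a*b:\quad s_*\C\xrightarrow{\ s_*\eta_\mu\ }s_*\mu_*\C=s_*q_*\C\xrightarrow{\ s_*(t^*a)\ }s_*\C\xrightarrow{\ b\ }\C.
\end{equation}

\begin{Example}
Let $G=\Cx$ act on $N=\C$ by scaling, take $\bG=\GK$, and let $w\in H^2_G(pt)$ be the weight of $N$. On the component $g\in z\GO$ of $Y$, the map $s$ is an isomorphism and $t$ is the inclusion $\iota$ of the hyperplane $z\NO$. On the component $g\in z^{-1}\GO$, the roles are reversed. The two fundamental classes are $x=\id$ and the Gysin morphism $y:\iota_*\C\to\C[2]$. Formula \eqref{eq:product} gives the familiar relations $y*x=\iota^*y=w$ and $x*y=y\circ\eta_\iota=w$.
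\end{Example}

\section{Equivariant sheaves and their modules}\label{se:action}

\subsection{Equivariant structures}

\begin{Definition}\label{def:equivariant}
A \textbf{$\sP$-equivariant structure} on a sheaf $\sF$ on $X$ is a family of isomorphisms $\beta:s^!\sF\to t^!\sF$ on the stacks $Y_n$, compatible with $!$-restriction, such that $\beta=\id$ on $Y_0=X$ and $\mu^!\beta=p^!\beta\circ q^!\beta$ on each $Y_{k,l}$.
\end{Definition}

This is \cite[Definition 4.8]{HKW}, written on the quotient stacks and restricted to their bounded pieces. The maps $d_1,d_2,d_{12},d_{23},d_{13}$ there are our $s,t,q,p,\mu$. Passing to the quotients only removes a shift common to the source and target of $\beta$.

Fix such a structure. By adjunction, $\beta$ gives a map
\[
\Hom(s_*\sE,\sF)\longrightarrow\Hom(t_*\sE,\sF),
\]
natural in the sheaf $\sE$ on $Y_n$. For a proper map $f:V\to Y_n$, we write $\beta_f$ for the case $\sE=f_*\C$, and we write $\beta$ when $f=\id$. Under (S1), $\beta_f$ is the map induced by $f^!\beta$ on the cohomology of $V$. So the cocycle condition implies
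\begin{equation}\label{eq:cocycle}
\beta_\mu=\beta_p\circ\beta_q.
\end{equation}
Let $\psi:s_*\C\to\sF$ and $\phi:s_*f_*\C\to\sF$. Naturality in $\sE$, applied first to any morphism $u:f_*\C\to\C$ and then to $\eta_f:\C\to f_*\C$, gives
\begin{align}
\beta(\psi)\circ t_*u&=\beta_f(\psi\circ s_*u),\label{eq:nat1}\\
\beta(\phi\circ s_*\eta_f)\circ\eta_t&=\beta_f(\phi)\circ\eta_{tf}.\label{eq:nat2}
\end{align}

\subsection{The action}
Let $a:s_*\C_{Y_n}\to\C$ represent an element of $\A$, and let $m:\C\to\sF$ be an element of $H_\bK^{-\bullet}(\NO,\sF)$. We define
\begin{equation}\label{eq:action}
a\cdot m:\quad\C\xrightarrow{\ \eta_t\ }t_*\C\xrightarrow{\ \beta(m\circ a)\ }\sF.
\end{equation}
This does not depend on $n$, by \eqref{eq:nat2} for the inclusion $f:Y_n\to Y_{n+1}$.

\begin{Remark}\label{re:same}
Lemma \ref{le:supports} with $Z=\NO$ shows that $m\circ a=a\times m$. So \eqref{eq:action} restricts $a\boxtimes m$ with supports, applies $\beta$, and pushes forward along $t$. This is the action defined in \cite[\S 4.2]{HKW}.
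\end{Remark}

\begin{proof}[Proof of Theorem \ref{th:intro}(1)]
Let $a,b\in\A$ be represented on $Y_k$ and $Y_l$. We will express both $(a*b)\cdot m$ and $a\cdot(b\cdot m)$ in terms of
\[
\phi=m\circ b\circ s_*(t^*a):\ s_*q_*\C=s_*\mu_*\C\longrightarrow\sF.
\]
By \eqref{eq:product}, we have $m\circ(a*b)=\phi\circ s_*\eta_\mu$. So \eqref{eq:nat2} gives
\begin{equation}\label{eq:left}
(a*b)\cdot m=\beta_\mu(\phi)\circ\eta_{t\mu}.
\end{equation}

The base change isomorphism $t^*s_*\C\to q_*\C$ of \eqref{eq:square} is by definition adjoint to $s_*\eta_p:s_*\C\to s_*p_*\C=t_*q_*\C$. Hence the naturality of the unit $\id\to t_*t^*$, applied to $a$, reads
\[
\eta_t\circ a=t_*(t^*a)\circ s_*\eta_p.
\]
Combining this with \eqref{eq:nat1}, we get
\[
(b\cdot m)\circ a=\beta(m\circ b)\circ t_*(t^*a)\circ s_*\eta_p=\beta_q(\phi)\circ s_*\eta_p.
\]
So \eqref{eq:nat2} gives
\begin{equation}\label{eq:right}
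a\cdot(b\cdot m)=\beta_p(\beta_q(\phi))\circ\eta_{tp}.
\end{equation}
Since $t\mu=tp$, the expressions \eqref{eq:left} and \eqref{eq:right} agree by \eqref{eq:cocycle}.

On $Y_0=X$, each of $s$, $t$ and $\beta$ is the identity, so $1\cdot m=m$.

Finally, regard $x\in H^\bullet_\bK(pt)$ as an endomorphism of $\C_X$. The structure map $[\bK\bs\sR]\to[pt/\bK]$ factors through $t$, so $xa=a\circ s_*(t^*x)$. By \eqref{eq:nat1} and the naturality of the unit,
\[
(xa)\cdot m=\beta(m\circ a)\circ t_*(t^*x)\circ\eta_t=\beta(m\circ a)\circ\eta_t\circ x=x(a\cdot m).\qedhere
\]
\end{proof}

\section{Springer fibres}

\subsection{Other spaces with an action of the groupoid}
Let $r:X'\to X$ be a stack over $X$ on which $Y$ acts. This means that $Y'=Y\times_{s,X}X'$ is a groupoid over $X'$, whose source map $s'$ is the projection, and that the other projection $r_1:Y'\to Y$ is a morphism of groupoids. Write $t',p',q',\mu'$ for the remaining structure maps, and filter $Y'$ by the preimages of the $Y_n$. On these pieces $s'$ is proper, being a base change of $s$. The other maps are then proper as in Lemma \ref{le:proper}. So Definition \ref{def:equivariant} makes sense on $X'$.

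\begin{Proposition}\label{pr:auxiliary}
If $\sF$ is a $\sP$-equivariant sheaf on $X'$, then the formula $a\cdot m=\beta(m\circ r^*a)\circ\eta_{t'}$ makes $H(X',\sF)$ a left $\A$-module. The action is $H^\bullet_\bK(pt)$-linear in the first variable.
\end{Proposition}

\begin{proof}
Write $a'=r^*a:s'_*\C\to\C$. Regard $q$ and $\mu$ as maps over $X$, by means of $s$. Their base changes along $r$ are $q'$ and $\mu'$. By (S2), the functor $r^*$ therefore takes the three arrows in \eqref{eq:product} to $s'_*\eta_{\mu'}$, $s'_*(r_1^*t^*a)$ and $b'$. Since $tr_1=rt'$, we have $r_1^*t^*a=t'^*a'$. Thus
\[
(a*b)'=b'\circ s'_*(t'^*a')\circ s'_*\eta_{\mu'}.
\]
In the same way, $a\mapsto a'$ commutes with enlarging $n$, and we have $1'=\id$ and $(xa)'=a'\circ s'_*(t'^*x)$. These are the only properties of $\A$ used in section \ref{se:action}, so the proof given there applies to $X'$.
\end{proof}

When $X'=[Z/\bK]$, Lemma \ref{le:supports} identifies this with the action of \cite[\S 4.3]{HKW}, just as in Remark \ref{re:same}.

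\begin{proof}[Proof of Theorem \ref{th:intro}(2)]
Let $X'=[L\bs\Sp_c]$, and let $r:X'\to X$ be induced by $g\mapsto g^{-1}c$. An arrow of $\sP$ with source $g^{-1}c$ is an element $h\in\bG$ such that $[gh^{-1}]\in\Sp_c$. Thus $Y'=[L\bs(\Sp_c\times\Sp_c)]$, which is a groupoid over $X'$ by the two projections.

Let $\kappa:X'\to[pt/L]$ be the structure map, and let $\sF=\kappa^!\C$ be the equivariant dualizing sheaf. Since $\kappa s'=\kappa t'$, we have a canonical isomorphism $s'^!\sF\cong t'^!\sF$. It satisfies the unit and cocycle conditions by functoriality of $!$-pull-back. So Proposition \ref{pr:auxiliary} applies to $H(X',\sF)=H^L_\bullet(\Sp_c)$.
\end{proof}

Each $\Gr_n$ meets only finitely many components of $\Gr$. Hence the classes supported on finitely many components form a submodule, and the theorem also holds if homology is defined as a direct sum over components.

\subsection{Stable points}
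For completeness, we check the hypothesis on $\Sp_c$ in the main examples. Let $\chi$ be a character of $G$. A point $c\in\NK$ is \textbf{$\chi$-stable} if it has finite stabilizer and its orbit is a closed subset of $\{f\neq0\}$, for some $f\in\cK[N]$ satisfying $f(gv)=\chi(g)^ef(v)$ with $e\geq0$. Here orbits and stabilizers are those of the algebraic group $G$ over $\cK$. The next result is \cite[Theorem 3.4]{HKW}, where the stabilizer is assumed trivial. We use the same kind of valuation estimate, without reducing to a semisimple group.

\begin{Proposition}
If $c$ is $\chi$-stable, then $\Sp_c$ meets each component of $\Gr$ in a projective variety.
\end{Proposition}

\begin{proof}
The map $g\mapsto g^{-1}c$ is a finite morphism of affine $\cK$-varieties from $G$ to $\{f\neq0\}$. So each matrix entry $\xi$ of $g$ or $g^{-1}$ satisfies an equation
\[
\xi(g)^d+\sum_{i<d}u_i(g^{-1}c)\,\xi(g)^i=0,\qquad u_i\in\cK[N][1/f].
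\]
Let $[g]$ range over the points of $\Sp_c$ in one component of $\Gr$, with $g\in\GK$. Then $g^{-1}c\in\NO$, and $\val f(g^{-1}c)=\val f(c)-e\val\chi(g)$ is constant. So there is an $n\geq0$, independent of $g$, with $\val u_i(g^{-1}c)\geq-n$ for all of these finitely many coefficients. The equation then forces $\val\xi(g)\geq-n$. Thus this part of $\Sp_c$ is a closed subvariety of $\Gr_n$.
\end{proof}

\end{document}
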